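# A short proof of the Garrigós–Seeger characterization of Hankel multipliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garrigós and Seeger characterized Hankel multipliers, and hence radial Fourier multipliers acting on radial functions, for $1<p<2d/(d+1)$. We give a short proof of their full theorem, including all real $d>1$, the off-diagonal estimates and the Lorentz space estimates. The proof uses no Littlewood–Paley inequalities, no vector-valued singular integrals and no interpolation of multiplier spaces.

## 1. The theorem and what is new

Fix a real number $d>1$. Put $a=(d-1)/2$ and $w(x)=1+|x|$, and define the measures
$$d\mu=r^{2a}\,dr\ \text{ on }\mathbb R_+=(0,\infty),\qquad d\nu=w^{2a}\,dx\ \text{ on }\mathbb R .$$
With $B(x)=x^{1-d/2}J_{d/2-1}(x)$, the Hankel transform and the one-dimensional inverse Fourier transform are
$$\mathcal Bf(\rho)=\int_0^\infty f(s)B(s\rho)\,d\mu(s),\qquad \check h(x)=\frac1{2\pi}\int_{\mathbb R} h(\rho)e^{ix\rho}\,d\rho .$$
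Functions on $\mathbb R_+$ are extended by zero when necessary. For $m\in L^1_{\rm loc}(\mathbb R_+)$, the operator $T_mf=\mathcal B[m\,\mathcal Bf]$ is defined on $\mathcal D=\mathcal B(C_c^\infty(\mathbb R_+))$. This class is dense in the domain spaces below (see §5).

**Theorem 1** ([GS, Theorem 1.2]). *Let $1<p<\frac{2d}{d+1}$, $p\le q<2$ and $p\le\sigma\le\infty$. Put $\omega=\min\{q,\sigma\}$ and $\gamma=\frac1p-\frac1q$. Let $m\in L^1_{\rm loc}(\mathbb R_+)$, let $\phi\in C_c^\infty(\mathbb R_+)$ be not identically zero, and put $h_t=\phi\, m(t\,\cdot)$. The following are equivalent.*

* (i) *$T_m$ extends to a bounded operator $L^{p,\omega}(\mu)\to L^{q,\sigma}(\mu)$.*
* (ii) *$T_m$ extends to a bounded operator $L^{p,1}(\mu)\to L^{q,\sigma}(\mu)$.*
* (iii) $\sup_{t>0}t^{d\gamma}\|\mathcal Bh_t\|_{L^{q,\sigma}(\mu)}<\infty$.
* (iv) $A:=\sup_{t>0}t^{d\gamma}\|w^{-a}\check h_t\|_{L^{q,\sigma}(\nu)}<\infty$.

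*The two operator norms and the two suprema are comparable, with constants depending only on $d,p,q,\sigma,\phi$.*

**Theorem 2** ([GS, Theorem 1.1]). *Let $d\ge2$ be an integer, $1<p<\frac{2d}{d+1}$ and $p\le\sigma\le\infty$. Let $\mathcal K$ be a radial tempered distribution on $\mathbb R^d$ with locally integrable Fourier transform, and put $\mathcal K_t=t^{-d}\mathcal K(\cdot/t)$. The following are equivalent.*

* (a) *$\sup_{t>0}\|\Phi*\mathcal K_t\|_{L^{p,\sigma}}<\infty$ for some nonzero radial Schwartz function $\Phi$.*
* (b) *Convolution with $\mathcal K$ extends to a bounded operator $L^{p,1}_{\rm rad}\to L^{p,\sigma}_{\rm rad}$.*
* (c) *Convolution with $\mathcal K$ extends to a bounded operator $L^{p}_{\rm rad}\to L^{p,\sigma}_{\rm rad}$.*

### Previous work

The difficult implication is (iv)⇒(i). The only proof I know in the full range is the original one [GS, §§2–3, 5–9], which runs as follows.

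1. Littlewood–Paley inequalities for $\mathcal B$, deduced from the multiplier theorem of Gasper and Trebels [GT], reduce the problem to an $\ell^2$-valued inequality.
2. The operator is split into three parts. Two are of Hardy type and are estimated by different arguments.
3. For $p=q$, the third part is treated by an $\ell^2$-valued Calderón–Zygmund decomposition, using derivative bounds for the kernels.
4. For $p<q$, a separate $L^p\to L^2$ theorem is combined with bilinear complex interpolation, in which the space of multipliers varies.

Kim [K1, K2] adapted this splitting to square functions and maximal operators. Heo, Nazarov and Seeger [HNS] proved the deeper analogue of Theorem 2 for non-radial functions, in the smaller range $d\ge4$, $1<p<2(d-1)/(d+1)$.

### What is new

The new contribution is a proof of (iv)⇒(i) that removes steps 1, 3 and 4, and replaces the two arguments of step 2 by one.

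We factor the piece of $T_m$ at frequency $t$ as $P_tS_t$, where $P_t$ is a *difference of two spherical means*. We then cut the kernel of $S_t$ sharply into a part near the diagonal and a far part. The factor $P_t$ serves two purposes.

* **It has cancellation.** This restores the orthogonality destroyed by the cut, so the far parts can be summed by interpolating between $L^1$ and $L^2$. For $p<q$, Young's inequality lets us sum the near parts in the same way.
* **It is local.** For $p=q$, the near parts therefore need not be estimated individually. It suffices to bound $T_m$ from one annulus to a comparable annulus. There $T_m$ reduces to a scalar Fourier multiplier on $\mathbb R$, up to two elementary errors.

Several ingredients are borrowed. The necessity argument, the size bound (4), the use of Minkowski's inequality off the diagonal, and versions of (2) and Lemma 4(a),(d) come from [GS]. I took the device of dividing by the transform of a compactly supported kernel with cancellation from [HNS]. Orthogonality by $L^1$–$L^2$ interpolation is folklore. Comparing Hankel and trigonometric transforms is the idea of transplantation [G]. No result of these papers is assumed: we quote only the classical facts in §2.

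## 2. Classical facts

**Bessel functions** ([W, Ch. VII], [H]). The function $B$ is even and entire, and $B(0)>0$. On $\mathbb R_+$ we have $B(x)=\sum_\pm e^{\pm ix}b_\pm(x)$, where $b_\pm$ are smooth and $b_\pm^{(n)}(x)=O(x^{-a-n})$ as $x\to\infty$, for every $n\geq0$. The leading term is given by
$$x^aB(x)=\sqrt{2/\pi}\,\cos(x-\pi a/2)+O(1/w(x)),\qquad x>0. \tag{1}$$
The transform $\mathcal B$ is a continuous involution on even Schwartz functions, and it is unitary on $L^2(\mu)$.

**Spherical means** ([W, §11.41], [H]). For real $d>1$ and $y>0$, let
$$\tau_yf(r)=c_d\int_0^\pi f\Big(\sqrt{r^2+y^2-2ry\cos\beta}\Big)\sin^{d-2}\beta\,d\beta,$$
normalized so that $\tau_y1=1$. Then $\tau_y$ is a contraction on $L^1(\mu)$. The product formula for Bessel functions gives
$$\tau_y\mathcal Bg=\mathcal B[B(y\,\cdot)g]/B(0)$$
for $g$ in $L^1(\mu)$ or $L^2(\mu)$. Note that $\tau_yf(r)$ involves only values of $f$ within distance $y$ of $r$.

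**The scalar Calderón–Zygmund theorem** ([S, Ch. II, §§2–3]). Suppose that $k\in L^2(\mathbb R)$ satisfies
$$\|\hat k\|_\infty+\sup_{y\ne0}\int_{|x|>2|y|}|k(x-y)-k(x)|\,dx\le 1 .$$
Then $\|k*g\|_p\le C_p\|g\|_p$ for $1<p<\infty$.

**Lorentz spaces** ([Hu], [SW, Ch. V]). For $1<q<\infty$ and $1\le\sigma\le\infty$, the space $L^{q,\sigma}$ is normable and increases with $\sigma$. Hölder's inequality holds in the form $\|gh\|_u\lesssim\|g\|_{v_1,u}\|h\|_{v_2,\infty}$, where $1/u=1/v_1+1/v_2$.

By the Marcinkiewicz theorem, a linear operator that is bounded $L^{p_i}\to L^{q_i}$ for $i=0,1$, with $p_0\ne p_1$ and $q_0\ne q_1$, is bounded $L^{p,\sigma}\to L^{q,\sigma}$ at the intermediate pairs of exponents. In particular, Young's inequality on $\mathbb R$ extends to
$$\|k*g\|_{q,\sigma}\lesssim\|k\|_u\|g\|_{p,\sigma},\qquad\text{where from now on}\quad \frac1u=1-\gamma=\frac1{p'}+\frac1q .$$

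Finally, disjointly supported functions $g_n$ on any measure space satisfy
$$\Big\|\sum g_n\Big\|_{q,\sigma}^\omega\lesssim\sum\|g_n\|_{q,\sigma}^\omega,\qquad \sum\|g_n\|_{p,\omega}^\omega\lesssim\Big\|\sum g_n\Big\|_{p,\omega}^\omega . \tag{2}$$
Indeed, their distribution functions add, and $\|g\|_{q,\sigma}^q$ is comparable to the $L^{\sigma/q}(dy/y)$ quasinorm of $y^q\operatorname{meas}\{|g|>y\}$. The first inequality follows from the triangle inequality if $\sigma\ge q$, and from subadditivity of $x^{\sigma/q}$ if $\sigma<q$. The second follows from superadditivity of $x^{\omega/p}$, since $\omega\ge p$.

## 3. Two lemmas, and necessity

Write
$$Y=L^{q,\sigma}(\mu),\qquad \|k\|_X=\|w^{-a}k\|_{L^{q,\sigma}(\nu)},\qquad \zeta=w^{-d-1}.$$
The norm of $X$ is invariant under reflection, and $\zeta*\zeta\lesssim\zeta$.

The hypothesis $1<p<2d/(d+1)$ says exactly that $0<d/p'<a$. Fix $\varepsilon$ with
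$$0<\varepsilon<\min\{d/p',\,a-d/p'\},$$
and also $\varepsilon\le2a\gamma$ if $p<q$.

**Lemma 3.** *For $\eta\in C_c^\infty(\mathbb R_+)$, $s>0$ and $x\in\mathbb R$,*
$$|(\eta B(s\,\cdot))^\vee(x)|\le C_\eta\, w(s)^{-a}\sum_\pm\zeta(x\pm s).$$

*Proof.* The functions $\eta B(s\,\cdot)$ for $s\le1$, and $s^a\eta\, b_\pm(s\,\cdot)$ for $s\ge1$, form a bounded set in $C_c^\infty$. Their inverse Fourier transforms are therefore uniformly $O(\zeta)$. The factors $e^{\pm is\rho}$ translate these transforms. ∎

**Lemma 4.** *The following estimates hold.*

* (a) $\|\zeta*k\|_X\lesssim\|k\|_X$.
* (b) *$\|1_{E_y}w^{-a}k(\cdot+y)\|_Y\lesssim\|k\|_X$ uniformly in $y\in\mathbb R$, where $E_y=\{r>0:w(r)\le9w(r+y)\}$.*
* (c) *$\|s^{2a}w(s)^{-a}g(s)\|_X\lesssim\|g\|_Y$ for functions $g$ on $\mathbb R_+$.*
* (d) $\|w^{\varepsilon-2a\gamma}k\|_{L^u(\mathbb R)}\lesssim\|k\|_X$.

*Proof.* Identify $X$ with $L^{q,\sigma}(\nu)$ through $k\mapsto w^{-a}k$. By interpolation, it suffices to check (a)–(c) for $q=\sigma=1$ and for $q=\sigma=2$. In these cases $X$ is $L^1(w^a\,dx)$ and $L^2(dx)$, respectively. Then (a) follows from Young's inequality and $w(x+y)\le w(x)w(y)$. Parts (b) and (c) are immediate from $r\le w(r)$ and the definition of $E_y$.

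For (d), use $\gamma+1/u=1$ and Hölder's inequality:
$$\|w^{\varepsilon-2a\gamma}k\|_{L^u(\mathbb R)}=\|w^{\varepsilon-a}\cdot w^{-a}k\|_{L^u(\nu)}\lesssim\|w^{\varepsilon-a}\|_{L^{p',u}(\nu)}\|k\|_X .$$
The first factor on the right is finite because $(a-\varepsilon)p'>d$. ∎

**Proof of (i)⇒(ii)⇒(iii)⇒(iv).** The first implication holds because $L^{p,1}\subset L^{p,\omega}$.

For the second, take $f=(\mathcal B\phi)(t\,\cdot)$. Then $T_mf=(\mathcal Bh_t)(t\,\cdot)$, so (ii) gives $t^{-d/q}\|\mathcal Bh_t\|_Y\lesssim t^{-d/p}\|T_m\|_{L^{p,1}\to Y}$.

For the third, choose $\eta\in C_c^\infty(\mathbb R_+)$ equal to $1$ on $\operatorname{supp}\phi$, and put $e_x(\rho)=(2\pi)^{-1}e^{ix\rho}\rho^{-2a}\eta(\rho)$. Since $e_x=\mathcal B\mathcal Be_x$, Fubini's theorem gives
$$\check h_t(x)=\int h_te_x\,d\mu=\int\mathcal Bh_t\;\mathcal Be_x\,d\mu .$$
Moreover $\mathcal Be_x(s)=(\eta B(s\,\cdot))^\vee(x)$. By Lemma 3,
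$$|\check h_t(x)|\lesssim\sum_\pm(\zeta*G)(\pm x),\qquad G(s)=1_{s>0}\,s^{2a}w(s)^{-a}|\mathcal Bh_t(s)| .$$
Lemma 4(a),(c) now gives $\|\check h_t\|_X\lesssim\|\mathcal Bh_t\|_Y$. ∎

## 4. Sufficiency: (iv)⇒(i)

### Step 1. Factoring out spherical means

The operator $P_t=\tau_{1/t}-\tau_{2/t}$ has Hankel multiplier $\psi(\cdot/t)$, where
$$\psi(\rho)=\frac{B(\rho)-B(2\rho)}{B(0)},\qquad|\psi(\rho)|\lesssim\min\{\rho,\rho^{-a}\}. \tag{3}$$
Since $\psi$ is analytic and not identically zero, $\psi\phi$ has no zero on some interval $[\alpha,\lambda^2\alpha]$ with $1<\lambda\le2$. Let $\Lambda=\{\lambda^j:j\in\mathbb Z\}$. Choose $\chi\in C_c^\infty((\alpha,\lambda^2\alpha))$ with $\sum_{t\in\Lambda}\chi(\rho/t)=1$ on $\mathbb R_+$, and put $\theta=\chi/(\psi\phi)\in C_c^\infty(\mathbb R_+)$. Then
$$m=\sum_{t\in\Lambda}(\psi\theta h_t)(\cdot/t).$$

For $f\in\mathcal D$, only finitely many terms contribute to $T_mf$. So let $t$ range over an arbitrary finite subset of $\Lambda$, and let $M$ be the corresponding partial sum. It suffices to prove $\|T_Mf\|_Y\lesssim A\|f\|_{L^{p,\omega}(\mu)}$ for $f\in L^1(\mu)\cap L^{p,\omega}(\mu)$, uniformly in the finite set.

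We have $T_M=\sum_tP_tS_t$, where $S_t$ has multiplier $(\theta h_t)(\cdot/t)$. Explicitly,
$$S_tf(r)=\int t^dK_t(tr,ts)f(s)\,d\mu(s),\qquad K_t(r,s)=\int\theta(\rho)h_t(\rho)B(r\rho)B(s\rho)\,d\mu(\rho).$$
Each $K_t$ is bounded, so the decompositions of $T_Mf$ below converge absolutely at every point.

Write $\rho^{2a}\theta=\eta_1\eta_2$ with $\eta_1,\eta_2\in C_c^\infty(\mathbb R_+)$. Then
$$K_t(r,s)=2\pi\,\big[\check h_t*(\eta_1B(r\,\cdot))^\vee*(\eta_2B(s\,\cdot))^\vee\big](0).$$
Let $W_t$ be the even function $\zeta*(|\check h_t|+|\check h_t(-\,\cdot)|)$. Lemmas 3 and 4(a) give
$$|K_t(r,s)|\lesssim\frac{W_t(r-s)+W_t(r+s)}{w(r)^a\,w(s)^a},\qquad\|W_t\|_X\lesssim At^{-d\gamma}. \tag{4}$$

### Step 2. One frequency and one annulus

Let
$$\Omega=\{(r,s):s\ge8,\ s/2\le r\le2s\}.$$
Split $S_t=N_t+F_t$ into near and far parts by replacing $K_t$ with $1_\Omega K_t$ and $1_{\Omega^c}K_t$, respectively. For $R\in\Lambda$, put $f_R=f1_{[R,\lambda R)}$.

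**Lemma 5.** *We have*
$$\|F_tf_R\|_Y\lesssim A\min\{tR,(tR)^{-1}\}^{\varepsilon}\,\|f_R\|_{L^{p,\omega}(\mu)} .$$
*If $p<q$, the same estimate holds for $N_t$.*

*Proof.* Outside $\Omega$ we have $w(r)\le9w(r\pm s)$ for both signs. By (4) and Lemma 4(b),
$$\|(1_{\Omega^c}K_t)(\cdot,s)\|_Y\lesssim At^{-d\gamma}w(s)^{-a}.$$
Minkowski's inequality, scaling and Hölder's inequality now give
$$\|F_tf_R\|_Y\lesssim At^{d-d/q-d\gamma}\,w(tR)^{-a}\|f_R\|_{L^1(\mu)}\lesssim A\,\frac{(tR)^{d/p'}}{w(tR)^{a}}\,\|f_R\|_{L^{p,\omega}(\mu)} .$$
The first claim follows from the choice of $\varepsilon$.

Now let $p<q$. The function $N_tf_R$ vanishes unless $tR\ge4$, and it is supported in $[R/2,4R]$. By (4),
$$|N_tf_R(r)|\lesssim\sum_\pm\int k(r\pm s)|f_R(s)|\,ds,\qquad k(x)=tW_t(tx)1_{|x|\le6R}.$$
Since $\varepsilon\le 2a\gamma$ and $d=2a+1$, Lemma 4(d) gives
$$\|k\|_u\lesssim t^\gamma(tR)^{2a\gamma-\varepsilon}\|W_t\|_X\lesssim AR^{2a\gamma}(tR)^{-\varepsilon}.$$
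On $[R/2,4R]$ we have $d\mu\approx R^{2a}dr$. Hence, by Young's inequality,
$$\|N_tf_R\|_Y\lesssim R^{-2a\gamma}\|k\|_u\|f_R\|_{L^{p,\sigma}(\mu)}\lesssim A(tR)^{-\varepsilon}\|f_R\|_{L^{p,\omega}(\mu)} .\qquad∎$$

### Step 3. Summing the frequencies

**Lemma 6.** $\ \big\|\sum_tP_tg_t\big\|_Y\lesssim\big(\sum_t\|g_t\|_Y^\omega\big)^{1/\omega}$.

*Proof.* Regard $(g_t)$ as a single function on $\mathbb R_+\times\Lambda$, equipped with the product of $\mu$ and counting measure. The map $(g_t)\mapsto\sum_tP_tg_t$ is bounded from $L^1$ to $L^1(\mu)$ by the triangle inequality. It is bounded from $L^2$ to $L^2(\mu)$ by Plancherel's theorem and Cauchy–Schwarz, because $\sum_t\psi(\rho/t)^2\lesssim1$ by (3). It is therefore bounded from $L^{q,\sigma}$ to $Y$. Now apply the first inequality in (2) to the disjoint slices $\mathbb R_+\times\{t\}$. ∎

Put $F=\sum_tP_tF_t$ and $N=\sum_tP_tN_t$, so that $T_M=F+N$. Apply Lemma 6, Lemma 5, the inclusion $\ell^1*\ell^\omega\subset\ell^\omega$ on $\Lambda\cong\mathbb Z$, and the second inequality in (2). This gives
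$$\begin{aligned}\|Ff\|_Y^\omega&\lesssim A^\omega\sum_t\Big(\sum_R\min\{tR,(tR)^{-1}\}^{\varepsilon}\|f_R\|_{L^{p,\omega}(\mu)}\Big)^\omega\\&\lesssim A^\omega\sum_R\|f_R\|_{L^{p,\omega}(\mu)}^\omega\lesssim A^\omega\|f\|_{L^{p,\omega}(\mu)}^\omega .\end{aligned} \tag{5}$$
If $p<q$, the same computation applies to $N$, which proves (i) in that case.

### Step 4. The near part when $p=q$

Now $\omega=p$, $\gamma=0$ and $u=1$. Let $J_R=[R/4,5R]$.

**Lemma 7.** $\ \|1_{J_R}T_Mf_R\|_{L^p(\mu)}\lesssim A\|f_R\|_{L^p(\mu)}$.

*Proof.* We first show that $M$ is a Fourier multiplier on the line:
$$\|M\|_\infty\lesssim A,\qquad\|\check M*g\|_{L^p(\mathbb R)}\lesssim A\|g\|_{L^p(\mathbb R)} . \tag{6}$$
We have $\check M(x)=\sum_tt\kappa_t(tx)$, where $\kappa_t=(\psi\theta)^\vee*\check h_t$. Since $|\kappa_t|+|\kappa_t'|\lesssim W_t$, Lemma 4(d) gives
$$\int(|\kappa_t|+|\kappa_t'|)\,w^\varepsilon\,dx\lesssim A.$$
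At most two terms of $M$ are nonzero at any point, so $\|M\|_\infty\lesssim A$. Also,
$$\begin{aligned}\int_{|x|>2|y|}|\check M(x-y)-\check M(x)|\,dx&\le\sum_t\min\Big\{t|y|\,\|\kappa_t'\|_1,\ 2\int_{|x|>t|y|}|\kappa_t|\Big\}\\&\lesssim A\sum_t\min\{t|y|,(t|y|)^{-\varepsilon}\}\lesssim A .\end{aligned}$$
Thus (6) follows from the scalar Calderón–Zygmund theorem.

The rest of the proof uses only the bounds (6), which are invariant under dilations of $M$. We may therefore assume $R=1$. Put $J=J_1$ and $g(s)=s^af_1(s)$. All remaining norms in this proof are taken with respect to Lebesgue measure, which is comparable to $\mu$ on $J$.

Let $H$ be the unitary operator on $L^2(\mathbb R_+,dr)$ with kernel $(r\rho)^aB(r\rho)$. Then $r^aT_Mf_1=HMHg$, where $M$ acts by multiplication. By (1), $H=H_0+H_1$, where $H_0$ has kernel $\sqrt{2/\pi}\cos(r\rho-\pi a/2)$ and $H_1$ has kernel $O(1/w(r\rho))$. Write
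$$HMHg=H_0MH_0g+H_1MH_0g+HMH_1g .$$

The first term is a linear combination of the four functions $\int\check M(\pm r\pm s)g(s)\,ds$. Its $L^p$ norm is $O(A\|g\|_p)$ by (6).

For the second term, the Hölder and Hausdorff–Young inequalities give
$$\|H_1MH_0g\|_{L^\infty(J)}\lesssim A\,\|w^{-1}\|_p\,\|H_0g\|_{p'}\lesssim A\|g\|_p .$$

For the third term, we use that $H$ is unitary and $g$ is supported in $J$:
$$\|HMH_1g\|_2\lesssim A\|H_1g\|_2\lesssim A\,\|w^{-1}\|_2\,\|g\|_1\lesssim A\|g\|_p .$$

Since $J$ is bounded and $p<2$, all three terms are $O(A\|g\|_p)$ in $L^p(J)$. ∎

We now use the locality of $P_t$. If $N_tf_R(r)\ne0$, then $s/2\le r\le2s$ for some $s\in[R,2R)$ with $ts\ge8$. The operator $P_t$ enlarges supports by at most $2/t\le s/4$. Hence $Nf_R$ is supported in $J_R$, and so
$$Nf_R=1_{J_R}\,(T_Mf_R-Ff_R).$$
Lemma 7, the inclusion $L^p(\mu)\subset Y$, and (5) applied to $f_R$ give $\|Nf_R\|_Y\lesssim A\|f_R\|_{L^p(\mu)}$.

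The intervals $J_R$, $R\in\Lambda$, split into finitely many families of disjoint intervals. By (2),
$$\|Nf\|_Y^p\lesssim\sum_R\|Nf_R\|_Y^p\lesssim A^p\|f\|_{L^p(\mu)}^p .$$
Together with (5), this proves (i) for $p=q$ and completes the proof of Theorem 1. ∎

## 5. Density, and radial convolution operators

**Density of $\mathcal D$.** We include the standard argument. Even Schwartz functions $f$ are dense in $L^{p,v}(\mu)$ for $1<p<\infty$ and $1\le v<\infty$. Given such an $f$, take an even $\eta\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$. Then
$$\mathcal B[\eta(\delta\,\cdot)\mathcal Bf]-\mathcal B[\eta(\cdot/\delta)\mathcal Bf]\in\mathcal D .$$
As $\delta\to0$, the first term tends to $f$ in the Schwartz topology. The second equals $\delta^dG_\delta(\delta\,\cdot)$, where $G_\delta=\mathcal B[\eta\,(\mathcal Bf)(\delta\,\cdot)]$ is bounded in that topology. Its $L^{p,v}(\mu)$ norm is therefore $O(\delta^{d/p'})$, which tends to zero.

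**Proof of Theorem 2.** The implication (c)⇒(b) is trivial, and (b)⇒(a) follows by testing on $\Phi(t\,\cdot)$.

Assume (a), and write $\widehat{\mathcal K}=m(|\cdot|)$. Choose a radial Schwartz function $\Psi$ such that $\widehat\Psi\,\widehat\Phi=\phi(|\cdot|)$ for some nonzero $\phi\in C_c^\infty(\mathbb R_+)$. On radial functions the Fourier transform is $(2\pi)^{d/2}\mathcal B$, so
$$\Psi*\Phi*\mathcal K_t(x)=(2\pi)^{-d/2}\,\mathcal Bh_t(|x|).$$
Convolution with $\Psi$ is bounded on $L^{p,\sigma}(\mathbb R^d)$. Thus (iii) holds with $q=p$, and Theorem 1 gives (i).

For $f\in\mathcal D$ we have $\mathcal K*[f(|\cdot|)]=(T_mf)(|\cdot|)$, so (i) provides the bounded extension in (c). By (iv) and Lemma 4(d), $m$ is bounded. Since the approximation above also converges in $L^2$, the extension agrees with convolution by $\mathcal K$ on all radial Schwartz functions. ∎
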